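# The Higgs sector in photon-photon collisions at two loops

Claude

*Autonomous unpublished manuscript*

## Abstract

The processes $\gamma\gamma\to Z_LZ_L$, $W_L^+W_L^-$, $hh$ and $t\bar t$ are calculated to two loops in the effective theory of a light Higgs boson with arbitrary couplings. The energy is taken large compared with the boson masses, and the top Yukawa coupling is kept to first order. All amplitudes are obtained in closed form, with two contact constants for each bosonic final state and one for $t\bar t$. For each photon helicity configuration there is a term proportional to $\sin^2\theta$ that no new constant can imitate and that is fixed by forward vector boson scattering. One combination of the $ZZ$ and $WW$ amplitudes isolates the parameter of the $I=1$ resonance. The two-loop Higgs mass logarithms of the heavy Higgs model follow as a special case.

## 1. Introduction

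Two photons of equal helicity couple to the Higgs sector through a loop of charged Goldstone bosons. H. Veltman [1] studied this for the $ZZ$, $WW$ and $t\bar t$ final states. She used the $U$ particle of ref. [2] to connect these processes with a possible isospin-one resonance in $WW$ scattering. That connection was derived within one model, and the two-loop logarithms of the same order were left undetermined.

With a light Higgs boson the question is posed in the Higgs effective field theory (HEFT), and photon fusion continues to be studied as a probe of its couplings [3]. The amplitudes into $Z_LZ_L$ and $W_LW_L$ were calculated to one loop in ref. [4]. Ref. [5] added the $hh$ channel and unitarized the result, and ref. [6] treated the coupling of the scalars to $t\bar t$. At one loop the parameters $a_4,a_5$, which describe the resonances, do not enter the photon amplitudes.

At two loops only related problems have been solved, as far as we know. The process $\gamma\gamma\to\pi\pi$, which has no light Higgs boson, is known with massive pions in terms of multiple Feynman parameter integrals [7,8]. Its leading logarithms are known to higher orders [9]. There are also general formulas for two-loop counterterms [10], and a calculation of the decay of a heavy Higgs boson into photons [11].

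Here we derive the complete two-loop HEFT amplitudes in the high energy limit used in refs. [4–6]. The main results are eqs. (5.1), (5.2) and (6.2). We work in coordinate space and use the simple form of a massless propagator in a photon background. The ingredients are the Fock-Schwinger gauge, the simplification in self-dual fields [12], and renormalization at short distance [13].

Section 2 fixes the notation. Section 3 reduces the diagrams to four functions, which are evaluated in section 4. The bosonic amplitudes, their checks and their relation to $WW$ scattering are in section 5. Section 6 deals with $t\bar t$ and the heavy Higgs limit, and section 7 is a summary.

We use the Euclidean metric, continued to physical momenta.

## 2. Kinematics and definitions

The photons have momenta $k_1,k_2$ and the scalars $p_1,p_2$, all incoming and massless, with

$$s=-(k_1+k_2)^2,\qquad t=-(k_1+p_1)^2,\qquad u=-(k_2+p_1)^2 .$$

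Both polarization vectors are orthogonal to $k_1$ and $k_2$. For equal helicities $(++)$, $\epsilon_1\cdot\epsilon_2=1$. For opposite helicities $(+-)$, $\epsilon_1=\epsilon_2=\epsilon$ with $\epsilon^2=0$, and

$$\tau\equiv(\epsilon\cdot p_1)^2=tu/2s .$$

We write $M_X$ for the amplitude of $\gamma\gamma\to X\bar X$, where $X$ is the Higgs boson $h$ or a Goldstone boson $z,w$. By the equivalence theorem the longitudinal vector boson amplitudes are $-M_z$ and $-M_w$.

Let $\kappa=1/16\pi^2$ and $L_s=\ln(-s/\mu^2-i0)$, and likewise $L_t,L_u$. Further,

$$\rho=\frac{tu}{s^2}=\frac{\sin^2\theta}{4},\qquad \bar L=\frac{L_t+L_u}{2},\qquad Y=\frac{t-u}{2s}(L_t-L_u),$$

$$\Lambda=(L_t-L_u)^2+\pi^2,\qquad \Lambda_t=(L_s-L_t)^2+\pi^2,$$

$$Z=\frac{t^2\Lambda_t}{2u^2}+\frac su(L_s-L_t)+(t\leftrightarrow u),\qquad Z'=\frac{t\Lambda_t}{2u}+(t\leftrightarrow u).\tag{2.1}$$

Brackets $\langle\dots\rangle$ denote the integral over $0\le x,y\le1$. With $\bar x=1-x$, $\bar y=1-y$ we put

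$$P=p_1+xk_1+yk_2,\qquad Q=-P^2=\alpha t+\beta u,\qquad \alpha=x\bar y,\quad\beta=y\bar x,\tag{2.2}$$

and $L=\ln(-Q/\mu^2)$. Then

$$2p_1\cdot P=-(Q-xys),\qquad 2p_2\cdot P=Q-\bar x\bar ys .\tag{2.3}$$

The map $(x,y)\to(\bar y,\bar x)$ preserves $\alpha$ and $\beta$. Inside brackets a single factor $xy$ or $\bar x\bar y$ may therefore be replaced by $(1-\alpha-\beta)/2$.

## 3. Scalars in a photon background

### 3.a The Higgs sector

We assume custodial symmetry and parity. The lowest order Lagrangian is $\frac12g_{ij}D\phi^i\cdot D\phi^j$, with the metric

$$dh^2+\left(1+2a\,h/v+b\,h^2/v^2+\dots\right)d\Sigma^2 .$$

Here $d\Sigma^2$ is the metric of a three-sphere of radius $v$. The two sectional curvatures at the vacuum are [14]

$$K_1=(1-a^2)/v^2,\qquad K_2=(a^2-b)/v^2 .\tag{3.1}$$

The tree amplitudes are $K_1s$ for $w^+w^-\to zz$, $K_2s$ for $w^+w^-\to hh$ and $zz\to hh$, and $-K_1s$ for $w^+w^+\to w^+w^+$.

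We work to order $e^2$, with only scalars in the loops, and count $e$ as one power of momentum $p$. Through order $p^4$ it is known [4,5] that $M_X^{+-}=2e^2\delta_{Xw}$ and $M_X^{++}=e^2c_Xs$, with

$$c_z=2\kappa K_1-\frac{ac_\gamma}{v^2},\qquad c_w=\kappa K_1-\frac{ac_\gamma+4(a_1-a_2+a_3)}{v^2},\qquad c_h=2\kappa K_2+\hat c_h .\tag{3.2}$$

The couplings $c_\gamma,a_1,a_2,a_3$ are those of ref. [4], and $\hat c_h$ is the $\gamma\gamma hh$ contact term. The $c_X$ are scale independent.

We also need the amplitude $T_X(s,t)$ for $w^+w^-\to X\bar X$. Its order $p^4$ part consists of a polynomial and of polynomials times $L_s,L_t,L_u$. We write the purely polynomial part at $s=0$ as $d_Xt^2$. Eqs. (4.2) and (4.3) of ref. [15] give

$$d_z=\frac{8a_4}{v^4}+\frac{13}9\kappa K_1^2,\qquad d_h=\frac{2\eta}{v^4}+\frac{13}9\kappa K_2^2,$$

$$d_w=\frac{12a_4+8a_5}{v^4}+\kappa\left(\frac{49}{18}K_1^2+K_2^2\right),\tag{3.3}$$

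where $a_4,a_5,\eta$ are the $\overline{\rm MS}$ couplings of that paper, taken with $f=v$.

### 3.b The propagator

Treat the photons as a background $A=\epsilon_1e^{ik_1\cdot x}+\epsilon_2e^{ik_2\cdot x}$, keeping terms at most linear in each. For two points $x_1,x_2$ define

$$r=x_1-x_2,\qquad W=\exp\ ie\!\int_0^1\!d\sigma\ r\cdot A(x_2+\sigma r),\qquad E=e^{ik_1\cdot(x_2+xr)+ik_2\cdot(x_2+yr)} .$$

For charge $q$, the covariant derivative $D=\partial-ieqA$ at $x_1$ satisfies

$$D_1(W^qf)=W^q(\partial-ieqB)f,\qquad B_\mu=\int_0^1d\sigma\,\sigma\,r^\nu F_{\nu\mu}(x_2+\sigma r).$$

Antisymmetry gives $r\cdot B=0$, and Maxwell's equation gives $\partial\cdot B=0$. For any function $f(r^2)$ we thus have

$$D_1^2(W^qf)=W^q\left(\Box f-e^2q^2B^2f\right).\tag{3.4}$$

The same holds at $x_2$, with a potential $B'$. Inserting the plane waves,

$$B^2=2\langle xyE\rangle\left[\tfrac s2(\epsilon_1\cdot r)(\epsilon_2\cdot r)-(k_1\cdot r)(k_2\cdot r)\,\epsilon_1\cdot\epsilon_2\right].$$

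Therefore

$$B^2=s\omega\langle xyE\rangle,\qquad B'^2=s\omega\langle\bar x\bar yE\rangle,\qquad \omega^{++}=r^2/2,\quad\omega^{+-}=(\epsilon\cdot r)^2 .\tag{3.5}$$

By eq. (3.4) the propagator is

$$G=W^qG_0+e^2q^2\Delta,\qquad G_0=4\kappa/r^2,\qquad \Box_1\Delta=B^2G_0 .\tag{3.6}$$

For equal helicities the source is $2\kappa s\langle xyE\rangle$, a superposition of plane waves with $\Box_1E=xysE$. Multiplying each by the free propagator gives

$$\Delta^{++}=2\kappa\langle E\rangle .\tag{3.7}$$

For opposite helicities the seagull vertex vanishes. Let $e^2q^2\Delta_{\rm box}$ be the ordinary second order term of $G$: three free propagators joined by two vertices $2eq\,\epsilon\cdot\ell$, in both orderings. Subtracting the second order term of $W^qG_0$ gives

$$\Delta^{+-}=\Delta_{\rm box}+(\epsilon\cdot r)^2G_0\langle E\rangle .\tag{3.8}$$

### 3.c The diagrams

We use Riemann normal coordinates. The charge then acts linearly, and the lowest order Lagrangian has no cubic vertex. At order $p^4$, cubic scalar vertices and the vertex $F_{\mu\nu}D_\mu\phi D_\nu\phi$ can be traded for others by field redefinitions and partial integration. A line that returns to its own vertex gives a scaleless integral unless both photons attach to it. Four contributions remain at order $p^6$.

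1. **Contact terms.** A local gauge invariant term contains both field strengths and two more momenta. By Bose symmetry it is a multiple of $s^2$ for $(++)$ and of $tu$ for $(+-)$. The sign $\doteq$ will mean equality up to such terms.
2. **Rescattering.** The order $p^4$ amplitude $\gamma\gamma\to X'\bar X'$ is joined to a tree amplitude by an $s$-channel bubble. Off-shell parts of either factor cancel a propagator and drop out.
3. **The tadpole.** Two legs of an order $p^4$ four-scalar vertex are joined by $G$.
4. **The sunset.** Two quartic vertices, each with one external scalar, are joined by three propagators $G$. The external wave functions obey $D^2\phi=0$, which includes the photons attached to external lines.

The sunset can be evaluated in four dimensions for $r\ne0$. Its extension to $r=0$ is ambiguous only by counterterms, and these are of types 1 and 3. A subdivergence requires both photons on one line, and that line then multiplies a crossed-channel bubble of $T_X$. We fix type 3 by requiring that the bubbles and the order $p^4$ vertex add up to the renormalized $T_X$.

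### 3.d The sunset

Label the internal lines $i,j,l$, with charges $q_i,q_j,q_l$ and total charge $q$. Every tree amplitude in section 3.a has the form $\lambda s_{ij}$, with $s_{ij}$ the invariant mass squared of one internal pair. The vertex is therefore

$$-\lambda\,\phi\,\phi_l\,D^2(\phi_i\phi_j),$$

apart from terms containing $D^2$ of a single field. Those vanish on an external line and contract an internal line to $r=0$. The diagram is

$$M=\lambda^2\int\!\!\int\phi_1(x_1)\phi_2(x_2)\,G_l\,D_1^2D_2^2(G_iG_j).$$

Eqs. (3.4) and (3.6) give

$$D_1^2D_2^2(G_iG_j)=W^{q_i+q_j}\Box^2G_0^2-e^2(q_i+q_j)^2\left[B^2\Box G_0^2+\Box_1(B'^2G_0^2)\right]+e^2(q_i^2+q_j^2)\Box_1\Box_2(G_0\Delta),$$

where $\Box G_0^2=8G_0^2/r^2$ and $\Box^2G_0^2=192G_0^2/r^4$.

After multiplication by $G_l$, the only term without an explicit $e^2$ is

$$W^qG_0\Box^2G_0^2=W^q\,\Box(4G_0^3/r^2)=D_1^2(4W^qG_0^3/r^2)+4e^2q^2B^2G_0^3/r^2 .$$

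Its first part vanishes against $\phi_1$. In all other terms the wave functions are plane waves. We move $\Box_1$ and $\Box_2$ onto $e^{ip_1\cdot x_1+ip_2\cdot x_2}G_0$ by parts and obtain

$$M=e^2\kappa^2\lambda^2\left[q^2X_1+q_l^2X_2+(q_i+q_j)^2X_3+(q_i^2+q_j^2)X_4\right].\tag{3.9}$$

With $\int$ standing for $\int d^4r\,e^{ip_1\cdot r}$ at $x_2=0$,

$$\kappa^2X_1=4\int\frac{B^2G_0^3}{r^2},\qquad \kappa^2X_2=192\int\frac{\Delta\,G_0^2}{r^4},$$

$$\kappa^2X_3=\int\left(4ip_1\cdot r\,B'^2-8B^2\right)\frac{G_0^3}{r^2},\qquad \kappa^2X_4=4\int\left[8(p_1\cdot r)(p_2\cdot r)+sr^2\right]\frac{\Delta\,G_0^2}{r^4}.\tag{3.10}$$

## 4. The two-loop integrals

The factor $E$ shifts $p_1$ to $P$. The basic transform, up to a polynomial, is

$$\Phi_n(Q)=\int\frac{d^4r\,e^{iP\cdot r}}{r^{2n}}=-\frac{\pi^2(Q/4)^{n-2}L}{(n-2)!\,(n-1)!},\tag{4.1}$$

and a factor $r_\mu$ acts as $-i\,\partial/\partial P_\mu$.

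In particular, the kernels that multiply $\Delta$ in $\kappa^2X_2$ and $\kappa^2X_4$ have the transforms

$$T_2=-\kappa Q^2L,\qquad T_4=-\frac\kappa3\left[(Q-m_1)(Q-m_2)+\frac{sQ}2\right]L .\tag{4.2}$$

Here $Q=-P^2$ for the momentum $P$ through the kernel, and $m_1=-(P-p_1)^2$, $m_2=-(P+p_2)^2$ are the virtualities at the ends of the $\Delta$ line. For $m_1=m_2=0$ these kernels reproduce the crossed-channel logarithms of $T_X$ in ref. [15].

### 4.a Equal helicities

Here $m_1=xys$ and $m_2=\bar x\bar ys$. Eqs. (3.5), (3.7) and (4.1) give

$$X_1\doteq-s\langle xyQL\rangle,\qquad X_2\doteq-2\langle Q^2L\rangle,\qquad X_3\doteq s\langle xyQL\rangle+s^2\langle\alpha\beta L\rangle,$$

$$X_4\doteq-\tfrac23\left\langle\left[(Q-xys)(Q-\bar x\bar ys)+\tfrac12sQ\right]L\right\rangle .\tag{4.3}$$

The polynomial part of the kernel is $d_XQ^2$ plus terms containing $s$, $m_1$ or $m_2$. The latter are proportional to $s$ and give contact terms. Since $\langle Q^2\rangle=s^2/9-tu/6$, the tadpole contributes

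$$2\kappa e^2d_X\langle Q^2\rangle\doteq-\tfrac13\kappa e^2d_X\,tu .\tag{4.4}$$

This is a polynomial, but it is not of type 1, because it does not vanish at $s=0$.

### 4.b Opposite helicities

We use $\epsilon\cdot P=\epsilon\cdot p_1=-\epsilon\cdot p_2$. With primes denoting $d/dQ$, the required transforms are

$$(\epsilon\cdot r)^2/r^{2n}\to-4\tau\Phi_n'',\qquad (\epsilon\cdot r)^2(p_1\cdot r)/r^8\to8i\tau\left[\Phi_4''-(p_1\cdot P)\Phi_4'''\right],$$

$$(\epsilon\cdot r)^2(p_1\cdot r)(p_2\cdot r)/r^{10}\to4\tau\left[-2\Phi_5''+(s+4p_1\cdot P-4p_2\cdot P)\Phi_5'''+4(p_1\cdot P)(p_2\cdot P)\Phi_5''''\right].$$

With eqs. (2.3) and (3.8) they give

$$X_1\doteq\frac{tu}3\langle xyL\rangle,\qquad X_2\doteq\frac{tu}s\langle QL\rangle+X_2^{\rm box},\qquad X_3\doteq-\frac{tu}3\left\langle\frac{s\alpha\beta}Q\right\rangle,$$

$$X_4\doteq tu\left\langle\frac{QL}s-\frac23xyL+\frac L6+\frac{s\alpha\beta}{6Q}\right\rangle+X_4^{\rm box}.\tag{4.5}$$

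A kernel $T$ acting on $\Delta_{\rm box}$ gives

$$4\kappa\int\frac{d^4\ell}{\pi^2}\frac{(\epsilon\cdot\ell)^2\,T}{\ell_1^2\,\ell^2\,\ell_2^2}+(t\leftrightarrow u),\tag{4.6}$$

where $\ell_{1,2}^2=-m_{1,2}$ and $\ell$ is the momentum between the photons.

Let $I(\nu)$ be the integral in eq. (4.6) for $T=(P^2)^\nu$, without the factor $4\kappa$. In Feynman parameters it is

$$I(\nu)=-\nu\tau\int d^4a\ \delta\Big(1-\sum a_n\Big)\,a_4^{1-\nu}\,(-sa_1a_3-ta_2a_4)^{\nu-1}.$$

Substitute $(a_1,a_2,a_3,a_4)=(\xi x,\xi\bar x,\bar\xi\bar y,\bar\xi y)$ and integrate over $\xi$ and $x$:

$$I(\nu)=-\frac{\tau}{(\nu+1)(\nu+2)}\int_0^1dy\ y^{1-\nu}\,\frac{(-\bar ys)^\nu-(-yt)^\nu}{yt-\bar ys}.$$

We expand this by partial fractions in $y$, using

$$\int_0^1dy\,\frac{\ln(\bar yA/yA')}{\bar yA-yA'}=\frac{\ln^2(A/A')+\pi^2}{2(A+A')}.\tag{4.7}$$

We omit terms $\tau\times$(polynomial), which become contact terms when $t\leftrightarrow u$ is added. In units $\mu=1$, through first order in $\delta$,

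$$I(1+\delta)\doteq-\frac{\tau\delta}6\left[L_t-\frac su(L_s-L_t)+\frac{st\Lambda_t}{2u^2}\right],$$

$$I(2+\delta)\doteq-\frac{\tau s}{12}\left\{L_s+\delta\left[\frac{L_s^2}2-\frac7{12}L_s+\Big(1-\frac ts\Big)L_t-\frac su(L_s-L_t)-\frac{t^2\Lambda_t}{2u^2}\right]\right\}.\tag{4.8}$$

The $s$-channel discontinuity is a convergent integral that can be differentiated in $\delta$. Hence the coefficients of $\delta$ belong to the kernels $-QL$ and $Q^2L$ with no additional tadpole. The $\delta^0$ term of $I(2+\delta)$ belongs to $Q^2$.

The factors $m_1,m_2$ in $T_4$ cancel propagators. With one or both of $\ell_1^2,\ell_2^2$ removed, the integral is respectively

$$\tau(-t)^\nu\frac{\Gamma(\nu+1)}{\Gamma(\nu+4)},\qquad -2\tau(-t)^{\nu+1}\frac{\Gamma(\nu+1)}{\Gamma(\nu+5)} .$$

Together these add $\tau tL_t/6$ to the integral of $(Q-m_1)(Q-m_2)L$. Using $-(tL_t+uL_u)/s=\bar L-Y$, we find

$$X_2^{\rm box}\doteq\frac{tu}6\left[L_s^2-\tfrac76L_s+3\bar L-Y-Z\right],\qquad X_4^{\rm box}\doteq\frac{tu}{18}\left[L_s^2-\tfrac76L_s+3\bar L-3Y+Z'\right].\tag{4.9}$$

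In the polynomial part of the kernel only $d_XQ^2$ can carry angular momentum two through the cut. By eq. (4.8) the tadpole contributes

$$-\tfrac13\kappa e^2d_X\,tu\,L_s .\tag{4.10}$$

### 4.c Closed forms

The variable $Q$ is linear in $x$ and runs from $yu$ to $\bar yt$. Integrating over $x$, dividing by $\bar yt-yu$ and using eq. (4.7), we get

$$(n+1)\langle(-Q)^nL\rangle=\frac{(s\rho)^{n+1}\Lambda}{2s}-\langle(-Q)^n\rangle+\sum_{j=0}^n\frac{(s\rho)^{n-j}}{s}\left[\frac{(-t)^{j+1}}{j+1}\Big(L_t-\frac1{j+1}\Big)+(t\leftrightarrow u)\right].$$

Factors of $\alpha$ and $\beta$ are produced by $\partial_t$ and $\partial_u$, with $s=-t-u$. The table lists the coefficients of $\Lambda$, $\bar L$, $Y$ and $1$.

| | $\Lambda$ | $\bar L$ | $Y$ | $1$ |
|---|---|---|---|---|
| $\langle L\rangle$ | $\frac\rho2$ | $1$ | $-1$ | $-2$ |
| $\langle QL\rangle/s$ | $-\frac{\rho^2}4$ | $-\frac14$ | $\frac\rho2+\frac14$ | $\frac\rho4+\frac14$ |
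| $\langle Q^2L\rangle/s^2$ | $\frac{\rho^3}6$ | $\frac19-\frac\rho6$ | $-\frac{\rho^2}3-\frac\rho{18}-\frac19$ | $-\frac{\rho^2}6+\frac\rho{12}-\frac2{27}$ |
| $\langle xyL\rangle$ | $\frac{3\rho^2}4$ | $\frac14$ | $-\frac{3\rho}2-\frac14$ | $-\frac{3\rho}4-\frac12$ |
| $\langle xyQL\rangle/s$ | $-\frac{\rho^3}3$ | $-\frac1{18}$ | $\frac{2\rho^2}3+\frac\rho9+\frac1{18}$ | $\frac{\rho^2}3+\frac\rho{36}+\frac7{108}$ |
| $\langle\alpha\beta L\rangle$ | $\frac{5\rho^3}3-\frac{\rho^2}4$ | $\frac1{36}$ | $-\frac{10\rho^2}3-\frac\rho{18}-\frac1{36}$ | $-\frac{5\rho^2}3+\frac\rho9-\frac5{108}$ |
| $s\langle\alpha\beta/Q\rangle$ | $\frac\rho2-3\rho^2$ | $0$ | $6\rho$ | $3\rho-\frac14$ |

Define $\Omega_1,\dots,\Omega_4$ as the combinations

$$X_1+X_2,\qquad X_1+X_3+X_4,\qquad X_3+X_1,\qquad X_3-X_1,$$

divided by $s^2$ for $(++)$ and by $tu$ for $(+-)$, with additive constants dropped. For equal helicities,

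$$\begin{aligned}
\Omega_1&=3\Omega_2=-\frac{t^2L_t+u^2L_u}{6s^2}-\frac{7\rho}{36},\\
\Omega_3&=\Big(\frac{5\rho^3}3-\frac{\rho^2}4\Big)\Lambda+\frac{\bar L}{36}-\Big(\frac{10\rho^2}3+\frac\rho{18}+\frac1{36}\Big)Y-\frac{5\rho^2}3+\frac\rho9,\\
\Omega_4&=\Big(\rho^3-\frac{\rho^2}4\Big)\Lambda-\frac{\bar L}{12}-\Big(2\rho^2-\frac\rho6-\frac1{12}\Big)Y-\rho^2+\frac\rho6 .
\end{aligned}\tag{4.11}$$

For opposite helicities,

$$\begin{aligned}
\Omega_1&=\tfrac16\left(L_s^2-\tfrac76L_s+2\bar L-Z\right),\qquad \Omega_2=\tfrac1{18}\left(L_s^2-\tfrac76L_s+Z'\right),\\
\Omega_3&=\Big(\frac{5\rho^2}4-\frac\rho6\Big)\Lambda+\frac{\bar L}{12}-\Big(\frac{5\rho}2+\frac1{12}\Big)Y-\frac{5\rho}4,\\
\Omega_4&=\Big(\frac{3\rho^2}4-\frac\rho6\Big)\Lambda-\frac{\bar L}{12}-\Big(\frac{3\rho}2-\frac1{12}\Big)Y-\frac{3\rho}4 .
\end{aligned}\tag{4.12}$$

## 5. The processes $\gamma\gamma\to ZZ$, $W^+W^-$ and $hh$

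### 5.a The amplitudes

The internal states $(i,j,l)$ of the sunset that contain charged particles are as follows.

| External | $(i,j,l)$ | $\lambda$ | Symmetry factor |
|---|---|---|---|
| $z$ | $(w^+,w^-,z)$ | $K_1$ | $1$ |
| $h$ | $(w^+,w^-,h)$ | $K_2$ | $1$ |
| $w^+$ | $(z,z,w^+)$ | $K_1$ | $1/2$ |
| $w^+$ | $(h,h,w^+)$ | $K_2$ | $1/2$ |
| $w^+$ | $(w^+,w^+,w^-)$ | $-K_1$ | $1/2$ |

The rescattering term occurs only for $(++)$. It is $-\kappa L_s\,e^2c_{X'}s$ times the $S$-wave part of the tree amplitude $X'\bar X'\to X\bar X$, with a factor $1/2$ for identical particles. For $w^+w^-\to w^+w^-$ this $S$-wave part is $K_1s/2$.

Adding the four contributions, we obtain through order $p^6$

$$M_X^{++}=e^2\left\{c_Xs+s^2\left[k_X-\kappa R_XL_s+\kappa^2S_X^{++}\right]-\frac\kappa3d_X\,tu\right\},\tag{5.1}$$

$$M_X^{+-}=e^2\left\{2\delta_{Xw}+tu\left[k_X'-\frac\kappa3d_XL_s+\kappa^2S_X^{+-}\right]\right\}.\tag{5.2}$$

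Here $k_X,k_X'$ are the order $p^6$ contact constants, and

$$R_z=K_1c_w+\tfrac12K_2c_h,\qquad R_h=K_2\left(c_w+\tfrac12c_z\right),\qquad R_w=\tfrac12\left[K_1(c_w+c_z)+K_2c_h\right],$$

$$S_z=2K_1^2(\Omega_2-\Omega_3),\qquad S_h=2K_2^2(\Omega_2-\Omega_3),$$

$$S_w=\left(K_1^2+\tfrac12K_2^2\right)\Omega_1+K_1^2(\Omega_2+\Omega_4).\tag{5.3}$$

For $ZZ$ and $hh$, eq. (5.2) is the first non-vanishing opposite-helicity term. The coupling $b$ of two Higgs bosons to two vector bosons enters the $ZZ$ and $WW$ amplitudes for the first time, through $K_2$.

### 5.b Checks

The functions $\Omega_1$ and $\Omega_2$ describe diagrams with a single charged internal line. Such diagrams have no simultaneous $t$ and $u$ cuts, so $\Lambda$ must cancel in them, and it does for both helicities. In eq. (4.5) the poles of $X_2/tu$ and $X_4/tu$ at $s=0$ cancel against the box terms, as gauge invariance requires.

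Let a dot denote $d/d\ln\mu^2$. Scale independence of the $tu$ term in eq. (5.1), and of the $L_s$ term in eq. (5.2), each require

$$\dot d_z=-\tfrac23\kappa K_1^2,\qquad \dot d_h=-\tfrac23\kappa K_2^2,\qquad \dot d_w=-\kappa\left(\tfrac43K_1^2+\tfrac12K_2^2\right).$$

This is the running found in ref. [15]. The remaining terms give

$$\dot k_z=-\kappa R_z-\tfrac16\kappa^2K_1^2,\qquad \dot k_w=-\kappa R_w-\kappa^2\left(\tfrac{11}{36}K_1^2+\tfrac1{12}K_2^2\right),$$

$$\dot k_z'=-\tfrac13\kappa d_z-\tfrac8{27}\kappa^2K_1^2,\qquad \dot k_w'=-\tfrac13\kappa d_w-\kappa^2\left(\tfrac1{108}K_1^2-\tfrac5{72}K_2^2\right).\tag{5.4}$$

The equations for $h$ follow from those for $z$ with $K_2,R_h,d_h$ in place of $K_1,R_z,d_z$.

Eq. (5.4) can be compared with the independent pion calculation of ref. [8]. Set $K_1=1$, $K_2=0$, and in their notation define $l_n=\bar l_n+\ln(M_\pi^2/\mu^2)$ and $l'=l_1/3+l_2$. Then

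$$c_z=2\kappa,\quad c_w=\kappa(1-\bar l_\Delta/3),\quad d_z=\kappa\left(\tfrac23l_2+\tfrac79\right),\quad d_w=\kappa\left(l'+\tfrac{25}{18}\right).$$

Their amplitudes are related to ours by $M^{++}=-e^2sH_{++}/2$ and $M^{+-}=4e^2tu\,B$. For vanishing pion mass their loop functions obey $\bar G\to-\kappa$, $\bar H\to s\bar J$ and $2M_\pi^2(\bar{\bar G}-3\bar{\bar J})\to5\kappa s/6$. Their formulas then reproduce the terms (4.4) and (4.10).

They also identify our constants, up to scale independent terms, as in the second column below. The third column is the derivative that follows from $\dot l_n=-1$ and from the scale independence of their $a_2$ and $b$. Each charge channel has its own $a_2^r,b^r$.

| | From ref. [8] | Derivative |
|---|---|---|
| $k_z/\kappa^2$ | $b^r-\frac12a_2^r+\frac23l_1+\frac49l_2$ | $\frac13\bar l_\Delta-\frac76$ |
| $k_w/\kappa^2$ | $b^r-\frac12a_2^r+\frac89l_1+\frac43l_2$ | $\frac16\bar l_\Delta-\frac{65}{36}$ |
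| $k_z'/\kappa^2$ | $4b^r+\frac{13}{27}l_2$ | $-\frac29l_2-\frac59$ |
| $k_w'/\kappa^2$ | $4b^r+\frac{13}{18}l'$ | $-\frac13l'-\frac{17}{36}$ |

All four derivatives agree with eq. (5.4).

### 5.c Relation to $WW$ scattering

The $U$ particle effect of ref. [1] in $\gamma\gamma\to Z_LZ_L$ is proportional to $s^2$ and independent of the angle. It is therefore a contribution to $k_z$. A gauge invariant contact operator can change $k_z$ without changing $WW$ scattering, so that correlation does not extend beyond the model.

The terms containing $d_X$ are different, because no order $p^6$ contact term has their form. For equal helicities they are distinguished by their angular dependence, and for opposite helicities by their logarithm and phase.

The origin of the first is seen at $s=0$. There $Q=(x-y)t$ and $m_1=m_2=0$, and $X_1$, $X_3$ and all contact terms vanish. Section 4.a then gives, through order $p^6$,

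$$M_X^{++}(0,t)=\frac{e^2}{8\pi^2}\int_{-1}^1d\xi\,(1-|\xi|)\,T_X(0,\xi t).\tag{5.5}$$

This relation has no free parameter.

The isospin-one amplitude of ref. [15] can be written as

$$(t-u)\left[K_1+(2d_z-d_w)s\right]+\text{logarithms},$$

and by eq. (3.3)

$$2d_z-d_w=\frac{4(a_4-2a_5)}{v^4}+\kappa\left(\tfrac16K_1^2-K_2^2\right).\tag{5.6}$$

This is the parameter of the $I=1$ wave, which plays the role of Lehmann's $\beta$ in ref. [1]. Apart from contact constants, $2M_z-M_w$ depends on $a_4$ and $a_5$ only through this combination, for either helicity configuration.

As an example, take a narrow isovector resonance of mass $M_V$ and width $\Gamma_V$ that decays only to Goldstone bosons. We assume a twice subtracted forward dispersion relation [16]. The resonance adds $48\pi^2(\Gamma_V/M_V)\,\delta(s'-M_V^2)$ to the $w^+z$ cross section, and therefore adds

$$\frac2\pi\int\frac{ds'}{s'^2}\,\sigma(s')=\frac{96\pi\Gamma_V}{M_V^5}$$

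to $d_z$. Its contribution to $M_z^{++}$ is $-2e^2\Gamma_V\,tu/(\pi M_V^5)$, up to a contact term. An isoscalar resonance does not appear in $w^+z$ scattering and gives no such term.

## 6. The process $\gamma\gamma\to t\bar t$

### 6.a The amplitude

We keep the first order in $m_t$, as in ref. [6], and let the top quark couple to the scalars only through its mass term. Up to terms that do not contribute, this is $-m_t\bar tt\,O$ with

$$O=\left(1+c_th/v+c_{tt}h^2/v^2+\dots\right)\sqrt{1-\vec w^{\,2}/v^2},$$

where $\vec w$ is the Goldstone triplet. In normal coordinates,

$$O=1+c_t\frac hv+y_w\left(w^+w^-+\tfrac12z^2\right)+\tfrac12y_hh^2+\dots,\qquad y_w=\frac{ac_t-1}{v^2},\quad y_h=\frac{2c_{tt}}{v^2}.\tag{6.1}$$

With a single Yukawa vertex, the scalar loops enter only through the expectation value of $O$ in the photon background. This vanishes for one photon and for opposite helicities. For equal helicities we write

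$$M=M_{\rm Born}-e^2m_t\,\bar uv\,F_t(s).$$

At one loop, eq. (3.7) at $r=0$ gives $2\kappa y_w$, and the Higgs pole with the $h\gamma\gamma$ vertex gives $c_tc_\gamma/v^2$. At the next order, $O$ has no external scalar and no sunset can be formed. The rules of section 3.c leave only rescattering and a contact term $k_t$. Hence

$$F_t(s)=2\kappa y_w+\frac{c_tc_\gamma}{v^2}+s\left\{k_t-\kappa L_s\left[y_w\left(c_w+\tfrac12c_z\right)+\tfrac12y_hc_h\right]\right\}.\tag{6.2}$$

The logarithm does not involve $a_4$ or $a_5$. At this order a resonance in $WW$ scattering therefore has no model independent signal in the $t\bar t$ channel.

### 6.b The large Higgs mass limit

For a Standard Model Higgs boson of mass $m\gg\sqrt s$, the field $h$ is absent. Then $K_1=1/v^2$, $K_2=0$ and $y_w=-1/v^2$. One-loop matching gives $a_1-a_2+a_3=-\kappa/6$ [17], so that $c_z=2\kappa/v^2$ and $c_w=5\kappa/3v^2$.

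At $\mu=m$ the matched constants contain no logarithms. The two-loop coefficients of $\ln m^2$ can thus be read off from eq. (5.1):

$$M_z^{++}:\ \ \frac{e^2\kappa^2}{v^4}\left(\frac{11}6s^2-\frac29tu\right),\qquad M_w^{++}:\ \ \frac{e^2\kappa^2}{v^4}\left(\frac{77}{36}s^2-\frac49tu\right).\tag{6.3}$$

These determine $c_2^z$ and $c_2^w$ in eq. (3.17) of ref. [1], and show that they depend on the angle. They are also implicit in the pion amplitudes [7,8].

For the top quark, eq. (6.2) becomes

$$F_t=-\frac{2\kappa}{v^2}\left[1+\frac43\frac{\kappa s}{v^2}\ln\frac{m^2}{-s}+{\rm const}\cdot s\right].\tag{6.4}$$

The first term is the heavy Higgs result of ref. [1]. Since $\kappa/v^2=\alpha_w/16\pi M_W^2$, the second supplies the coefficient left open in eq. (6.23) of that paper: $c_3^t=c_2^t/12\pi$.

## 7. Summary and concluding remarks

Eqs. (5.1), (5.2) and (6.2), with the functions (4.11) and (4.12), extend the HEFT amplitudes for photon fusion from one loop to two. They hold for arbitrary Higgs couplings and give the full energy and angle dependence in terms of logarithms and their squares.

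They also replace the model dependent correlation of ref. [1] by a general one. The isotropic terms in the equal-helicity $ZZ$, $WW$ and $t\bar t$ amplitudes contain free constants. The terms $d_X\,tu$ and $d_X\,tu\,L_s$ are fixed by forward scattering of the scalars, and $2M_z-M_w$ selects the $I=1$ parameter.

The calculation applies for $M_W^2,m_h^2\ll s,|t|,|u|$, and below both $(4\pi v)^2$ and the first resonance. It omits mass corrections and loops of transverse vector bosons and top quarks. For couplings close to the Standard Model values these can exceed the terms computed here. The large transverse background found in ref. [1] also remains, and we make no claim about the reach of a particular collider.
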